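\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\Bes}{B^{s}_{p,q}(\R^D)}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Prevalent traces of Besov functions]{The prevalent spectrum of traces of Besov functions: \\ A short proof}
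\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubry, Maman and Seuret computed the singularity spectrum of the traces of a prevalent function of $\Bes$ on almost all the $d$-dimensional planes with a given direction. We give a short proof of their theorem in the whole range $0<p<\infty$, $0<q\le\infty$, $s>d/p$. A single random series serves as a probe for all exponents. The proof needs no assumption on the zeros of a wavelet, no analytic sets and no ubiquity theorem. It also yields the result for almost every direction, which these authors had conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Restricting a Besov function to a plane costs some smoothness, but on most planes the loss is arbitrarily small. This article concerns the pointwise regularity of such restrictions. A locally bounded function $u:\R^d\to\R$ is in $C^\gamma(x)$, $\gamma\ge 0$, when some polynomial $P$ of degree at most $\floor{\gamma}$ satisfies
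\[
 u(y)-P(y)=O(|y-x|^\gamma)\qquad\text{as } y\to x .
\]
The \emph{pointwise H\"older exponent} of $u$, its level sets and the \emph{spectrum of singularities} of $u$ are
\begin{gather*}
 h_u(x)=\sup\{\gamma: u\in C^\gamma(x)\},\\
 E_u(h)=\{x:h_u(x)=h\},\qquad d_u(h)=\dim_{\calH}E_u(h),
\end{gather*}
with $\dim_\calH\emptyset=-\infty$. Spectra of restrictions arise naturally in the study of turbulence, where a three-dimensional velocity field is recorded only along lines.

\medskip

We fix integers $1\le d<D$, put $d'=D-d$, and assume throughout that
\[
 0<p<\infty,\qquad 0<q\le\infty,\qquad d/p<s<\infty .
\]
For $f\in\Bes$ and $a\in\R^{d'}$, the trace $f_a$ is the function $x\mapsto f(x,a)$ on $\R^d$. Its meaning for discontinuous $f$ is given in \S\,\ref{sec:traces}.

Two results of Jaffard apply to every $f$. Almost all its traces belong to $B^{s'}_{p,\infty}(\R^d)$ for all $s'<s$ \cite{J95}, and the spectrum of a function with this regularity is at most $d+(h-s)p$ \cite{J97,J00}. Equality can only be expected for a typical $f$. We understand this word in the sense of Christensen \cite{C} and of Hunt, Sauer and Yorke \cite{HSY}.

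\begin{definition}
A subset of a complete metric vector space $X$ is \emph{shy} if it lies in a Borel set $A$ for which there is a compactly supported Borel probability measure $\mu$, the \emph{probe}, with $\mu(A-f)=0$ for all $f\in X$. A property is \emph{prevalent}, or holds for \emph{almost all} $f$, if it fails only on a shy set.
\end{definition}

In \cite{AMS} the set $A$ is only required to be universally measurable, so our definition implies theirs. Fraysse and Jaffard \cite{FJ} proved that almost all functions of $B^s_{p,q}(\R^d)$ have spectrum $d+(h-s)p$ on $[s-d/p,s]$. Aubry, Maman and Seuret obtained the same spectrum for traces \cite[Theorem 1.6]{AMS}, and this is the theorem we reprove.

\begin{theorem}\label{th:main}
For almost all $f\in\Bes$ and Lebesgue-almost all $a\in\R^{d'}$, the trace $f_a$ exists and has these two properties:
\begin{enumerate}
\item $d_{f_a}(h)=d+(h-s)p$ if $h\in[s-d/p,s]$, and $d_{f_a}(h)=-\infty$ for all other $h\in[0,\infty]$;
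\item $E_{f_a}(s)$ has full Lebesgue measure in every open subset of $\R^d$.
\end{enumerate}
\end{theorem}

When $q>p$, almost all traces of $f$ may lie outside $B^s_{p,q}(\R^d)$ \cite{Br}, so one cannot simply apply the statement of \cite{FJ} on each plane. Our proof uses none of the results above. It rests on the wavelet description of $\Bes$, Fubini's theorem, Vitali's covering lemma and the mass distribution principle. It differs from the proof in \cite{AMS} in four ways.

\begin{itemize}[leftmargin=1.5em,itemsep=3pt]
\item In the variable $a$ our probe is built from scaling functions, whose translates add up to $1$. The probe of \cite{AMS} uses wavelets there. This calls for a hypothesis on the zeros of the periodized wavelet, which is supported by numerical evidence. The recent work of Rible and Seuret on inhomogeneous Besov spaces \cite{RS1,RS2} relies on a hypothesis of the same kind. We need none.

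\item The exceptional set is described by inequalities along finite chains of dyadic cubes, so it is Borel. Analytic sets disappear, and so does the separate treatment of $q=\infty$.

\item One random variable per scale replaces a countable family of finite-dimensional probes. Shyness then follows from one union bound, for all exponents together and on the whole of $\R^D$.

\item Explicit Cantor sets replace the sets of points well approximated by dyadics, and the ubiquity theorem that goes with them.
\end{itemize}

Several ideas are borrowed. The plan of adding a saturating wavelet series, taking a union bound over positions and applying Fubini's theorem in $a$ is that of \cite{AMS}, which builds on \cite{H,FJ}. Random wavelet series serve as probes in \cite{CN,EJ}, among other places. Saturating along a one-parameter family of compact sets of positive Hausdorff measure is a method of Bayart and Heurteaux \cite{Ba,BH}. Proposition \ref{prop:all} is a form of Jaffard's two results. Our proof of it combines his summation of Taylor expansions over scales with the classical estimate for the points of high density of a measure.

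\medskip

The same probe works on tilted planes. This settles Conjecture 1.9 of \cite{AMS}, of which we know no earlier proof.

\begin{theorem}\label{th:grass}
For almost all $f\in\Bes$, Haar-almost all $V$ in the Grassmannian $\Gr_d(D)$ and Lebesgue-almost all $b\in V^\perp$, the trace of $f$ on $V+b$ exists and has the two properties of Theorem \ref{th:main}.
\end{theorem}

Section \ref{sec:prelim} introduces wavelets, traces and the Cantor sets. Section \ref{sec:main} reduces Theorem \ref{th:main} to one prevalence statement, which is proved in Section \ref{sec:key}. Section \ref{sec:grass} treats Theorem \ref{th:grass}. Appendix \ref{sec:app}, which the proofs do not use, compares the usual definitions of the trace.

\section{Preliminaries}\label{sec:prelim}

Distances and closed balls $B(x,\rho)$ refer to the supremum norm $|\cdot|$. We write $\calH^\delta$ for the $\delta$-dimensional Hausdorff outer measure, so that $\calH^0$ counts points, and $\calL$ for Lebesgue measure. Constants $C$ may change from line to line and never depend on the scale $j$.

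\subsection{Wavelets}

Fix an integer $r>\max(s+1,D/p)$. Let $\Psi^0,\Psi^1\in C^r(\R)$ be a Daubechies scaling function and wavelet \cite{D}, supported in $[-R,R]$. The functions $2^{j/2}\Psi^1(2^jt-k)$, $j,k\in\Z$, are orthonormal, $\Psi^1$ is orthogonal to the polynomials of degree less than $r$, and
\begin{equation}\label{eq:unity}
 \sum_{k\in\Z}\Psi^0(t-k)=1\qquad(t\in\R).
\end{equation}
For $j\ge0$, $k\in\Z^D$ and $l\in\{0,1\}^D$, with $l\ne0$ when $j\ge1$, put
\[
 \Psi_{j,k,l}(z)=\prod_{i=1}^D\Psi^{l_i}(2^jz_i-k_i).
\]
The wavelet description of Besov spaces \cite[Theorem 1.20]{T08} says that $\Bes$ consists of the distributions
\[
 f=\sum_{j\ge0}W_jf,\qquad W_jf=\sum_{k,l}c_{j,k,l}\Psi_{j,k,l},
\]
for which
\begin{equation}\label{eq:norm}
 \|f\|=\Big\|\Big(2^{j(s-D/p)}\Big(\sum_{k,l}|c_{j,k,l}|^p\Big)^{1/p}\Big)_{j\ge0}\Big\|_{\ell^q}<\infty .
\end{equation}
The coefficients are unique, and \eqref{eq:norm} is an equivalent quasi-norm. In particular each $c_{j,k,l}$ is a continuous function of $f$.

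Let $\calD_j$ be the family of closed cubes $Q=2^{-j}(k+[0,1]^d)$, $k\in\Z^d$. For such a cube and a continuous function $u$ on $\R^d$, set
\[
 \psi_Q(x)=\prod_{i=1}^d\Psi^1(2^jx_i-k_i),\qquad c_Q(u)=2^{jd}\int_{\R^d}u\,\psi_Q .
\]
By orthogonality, $c_Q(\psi_{Q'})$ equals $1$ if $Q'=Q$ and $0$ for every other dyadic cube $Q'$.

\subsection{Traces}\label{sec:traces}

Each $W_jf$ is a locally finite sum, hence a $C^r$ function, and can be restricted to any plane. We say that \emph{$f_a$ exists} if $\sum_j\|(W_jf)_a\|_\infty<\infty$, and we then put
\begin{equation}\label{eq:trace}
 f_a=\sum_{j\ge0}(W_jf)_a .
\end{equation}
This is a continuous function. Formula \eqref{eq:trace} is the one used in the proofs of \cite{AMS}. It agrees with ordinary restriction when $f$ is continuous, and with Fourier regularization for almost all $a$ (Appendix \ref{sec:app}).

\subsection{A family of Cantor sets}

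A \emph{branch} is a nested sequence $(Q_j)_{j\ge0}$ with $Q_j\in\calD_j$. Its \emph{limit} is the point common to all the $Q_j$. Order the $2^d$ children of each dyadic cube once and for all. For $\delta\in[0,d]$, let $\calK_0^\delta=\calD_0$, and form $\calK_j^\delta\subset\calD_j$ by keeping the first
\[
 2^{\floor{j\delta}-\floor{(j-1)\delta}}\in\{1,\dots,2^d\}
\]
children of each cube of $\calK^\delta_{j-1}$. Each cube of $\calD_0$ then contains exactly $2^{\floor{j\delta}}$ cubes of $\calK_j^\delta$. Let $K^\delta$ be the set of limits of the branches with $Q_j\in\calK_j^\delta$ for all $j$. Note that $\calK_j^d=\calD_j$ and $K^d=\R^d$. Finally, give $Q\in\calD_j$ the weight
\[
 w(Q)=\max\{2^{-\floor{j\delta}}:\ \delta\in[0,d],\ Q\in\calK_j^\delta\}\in(0,1].
\]

\begin{lemma}\label{lem:cantor}
We have $\calH^\delta(K^\delta)>0$ for every $\delta\in[0,d]$. Moreover,
\begin{equation}\label{eq:weights}
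 \sum_{Q\in\calD_j,\ Q\subset Q_0}w(Q)\le 1+dj^2\qquad(Q_0\in\calD_0,\ j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Start from $[0,1]^d$ and choose at each step one of the kept children, uniformly at random. The law $m$ of the limit is carried by $K^\delta$. A set $U$ with $2^{-j-1}<\diam U\le2^{-j}$ meets at most $3^d$ cubes of $\calD_j$, so $m(U)\le3^d2^{-\floor{j\delta}}\le C(\diam U)^\delta$. The mass distribution principle gives the first claim.

The family $\calK_j^\delta$ depends on $\delta$ only through the vector $(\floor{i\delta})_{1\le i\le j}$. The entries are nondecreasing in $\delta$, so this vector is determined by their sum, an integer in $[0,dj^2]$. There are thus at most $1+dj^2$ vectors, and each contributes at most $2^{\floor{j\delta}}2^{-\floor{j\delta}}=1$ to \eqref{eq:weights}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{The prevalent estimate}

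Parametrize the interval $[s-d/p,s]$ by
\[
 H(\delta)=s-\frac dp+\frac\delta p,\qquad\delta\in[0,d].
\]
Prevalence enters only through the following statement, proved in Section \ref{sec:key}.

\begin{theorem}\label{th:key}
For almost all $f\in\Bes$ and almost all $a$, the trace $f_a$ exists and
\begin{equation}\label{eq:B}
 h_{f_a}(x)\le H(\delta)\qquad\text{for all }\delta\in[0,d]\text{ and all }x\in K^\delta .
\end{equation}
\end{theorem}

\subsection{An estimate valid for every function}

\begin{proposition}\label{prop:all}
For every $f\in\Bes$ and almost all $a$, the trace $f_a$ exists and
\begin{equation}\label{eq:A}
 \calH^\delta\big(\{x:h_{f_a}(x)<H(\delta)\}\big)=0\qquad\text{for all }\delta\in[0,d].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a finite measure controls the trace.} By \eqref{eq:norm}, the function
\[
 F(z)=\sum_{j\ge0}\frac{2^{jsp}}{(1+j)^2}\sum_{k,l}|c_{j,k,l}|^p\,\mathbf 1_{\{|2^jz-k|\le R+1\}}
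\]
is integrable on $\R^D$. The derivatives of $W_jf$ at $z$ involve only the terms with $|2^jz-k|\le R$, whose number is bounded. Writing $\nabla^m$ for the partial derivatives of order $m\in\{0,\dots,r\}$, we get
\begin{equation}\label{eq:F}
 |\nabla^mW_jf(z)|^p\le C(1+j)^2\,2^{j(m-s)p}F(z')\qquad\text{if }|z'-z|\le2^{-j}.
\end{equation}
By Fubini's theorem, the measure $d\nu(y)=F(y,a)\,dy$ on $\R^d$ is finite for almost all $a$. Fix such an $a$ and put $u_j=(W_jf)_a$. Take $z=(y,a)$ and $z'=(y',a)$ in \eqref{eq:F}, and average over $y'\in B(y,2^{-j})$. For each $\eta\in(0,s-d/p)$ this gives
\begin{equation}\label{eq:nu}
 |\nabla^mu_j(y)|\le C_\eta\,2^{j(m-\eta)}\,\nu\big(B(y,2^{-j})\big)^{1/p}\qquad(y\in\R^d,\ 0\le m\le r).
\end{equation}
The case $m=0$ shows that $f_a$ exists.

\smallskip

\emph{Step 2: the exceptional points.} For $\delta\in[0,d]$ let
\[
 S_\delta=\Big\{x:\ \sup_{\rho>0}\rho^{-\delta}\nu(B(x,\rho))=\infty\Big\}.
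\]
We claim that $\calH^\delta(S_\delta)=0$. The set $S_0$ is empty. If $\delta>0$ and $M>0$, then $S_\delta$ is covered by balls $B(x,\rho)$ of mass at least $M\rho^\delta$, whose radii are at most $(\nu(\R^d)/M)^{1/\delta}$. Vitali's lemma selects disjoint ones $B(x_i,\rho_i)$ such that the balls $B(x_i,5\rho_i)$ cover $S_\delta$. Since $\sum_i\rho_i^\delta\le\nu(\R^d)/M$, the claim follows as $M\to\infty$.

\smallskip

\emph{Step 3: $h_{f_a}(x)\ge H(\delta)$ for $x\notin S_\delta$.} Take $\eta\in(0,s-d/p)$ such that $\gamma=\eta+\delta/p$ is not an integer, and let $n=\floor\gamma$, so that $n+1\le r$. Since $B(y,2^{-j})\subset B(x,2^{-j}+|y-x|)$, estimate \eqref{eq:nu} yields
\begin{equation}\label{eq:micro}
 |\nabla^mu_j(y)|\le C\,2^{j(m-\gamma)}(1+2^j|y-x|)^{\delta/p}.
\end{equation}
Let $P_j$ be the Taylor polynomial of order $n$ of $u_j$ at $x$. Its coefficients of order $m\le n$ are $O(2^{j(m-\gamma)})$, so $P=\sum_jP_j$ is a well-defined polynomial. Let $y\neq x$ and $\tau_j=2^j|y-x|$. If $\tau_j\le1$, apply Taylor's formula and \eqref{eq:micro} with $m=n+1$. If $\tau_j>1$, bound $u_j$ and $P_j$ separately by \eqref{eq:micro}. The result is
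\[
 |u_j(y)-P_j(y)|\le C|y-x|^\gamma\times
 \begin{cases}
 \tau_j^{\,n+1-\gamma}&\text{if }\tau_j\le1,\\
 \tau_j^{-\eta}+\tau_j^{\,n-\gamma}&\text{if }\tau_j>1.
 \end{cases}
\]
As $n<\gamma<n+1$ and $\eta>0$, summing these geometric series gives $|f_a(y)-P(y)|\le C|y-x|^\gamma$. Letting $\eta$ tend to $s-d/p$, we obtain $h_{f_a}(x)\ge H(\delta)$.
\end{proof}

\subsection{The spectrum}\label{sec:spectrum}

Suppose that $f_a$ satisfies \eqref{eq:B} and \eqref{eq:A}. By \eqref{eq:A} with $\delta=0$ and \eqref{eq:B} with $\delta=d$, all its exponents lie in $[s-d/p,s]$. By \eqref{eq:A} with $\delta=d$, the exponent equals $s$ almost everywhere.

Now let $h=H(\delta)$ with $\delta\in[0,d]$. By \eqref{eq:B} and \eqref{eq:A}, the set $E_{f_a}(h)$ contains $K^\delta$ up to an $\calH^\delta$-null set. Hence $\calH^\delta(E_{f_a}(h))>0$ by Lemma \ref{lem:cantor}. On the other hand, \eqref{eq:A} gives $\calH^{\delta'}(E_{f_a}(h))=0$ whenever $\delta<\delta'\le d$. Therefore
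\[
 d_{f_a}(h)=\delta=d+(h-s)p ,
\]
and Theorem \ref{th:main} follows from Theorem \ref{th:key}. \qed

\section{Proof of Theorem \ref{th:key}: shyness of the exceptional set}\label{sec:key}

For $Q\in\calD_j$ set
\[
 e_Q=2^{-\sqrt j}\;2^{-j(s-d/p)}\,w(Q)^{1/p}>0 .
\]
By the definition of $w$,
\begin{equation}\label{eq:e}
 e_Q\ge2^{-\sqrt j-jH(\delta)}\qquad\text{whenever }Q\in\calK_j^\delta .
\end{equation}

\begin{definition}
Let $N\ge1$ be an integer. A continuous function $u$ on $\R^d$ is \emph{$N$-flat} if for every $J\ge N$ there are cubes $[-N,N]^d\supset Q_N\supset\dots\supset Q_J$, $Q_j\in\calD_j$, such that
\begin{equation}\label{eq:flat}
 |c_{Q_j}(u)|\le2^{-j/N}e_{Q_j}\qquad(N\le j\le J).
\end{equation}
It is \emph{flat} if it is $N$-flat for some $N$.
\end{definition}

An $N$-flat function is $N'$-flat for every $N'\ge N$.

\begin{lemma}\label{lem:flat}
If $u$ is continuous and $h_u(x)>H(\delta)$ for some $\delta\in[0,d]$ and some $x\in K^\delta$, then $u$ is flat.
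\end{lemma}

\begin{proof}
Choose $\gamma\in(H(\delta),s+1)$ with $u\in C^\gamma(x)$, and let $P$ be the associated polynomial. Its degree is less than $r$. Take a branch with limit $x$ and $Q_j\in\calK_j^\delta$ for all $j$. The function $\psi_{Q_j}$ is orthogonal to $P$ and supported in $B(x,(R+1)2^{-j})$, so $c_{Q_j}(u)=c_{Q_j}(u-P)=O(2^{-j\gamma})$. By \eqref{eq:e},
\[
 |c_{Q_j}(u)|\le C\,2^{\sqrt j-j(\gamma-H(\delta))}\,e_{Q_j}.
\]
For $N$ large, $Q_N\subset[-N,N]^d$ and \eqref{eq:flat} holds for all $j\ge N$.
\end{proof}

Consider the sets
\begin{align*}
 \calT&=\{(f,a)\in\Bes\times\R^{d'}:\ f_a\text{ exists and is flat}\},\\
 \calO&=\big\{f\in\Bes:\ \calL(\{a:(f,a)\in\calT\})>0\big\}.
\end{align*}
By Proposition \ref{prop:all} and Lemma \ref{lem:flat}, every $f\notin\calO$ satisfies the conclusion of Theorem \ref{th:key}. We have to show that $\calO$ is shy.

\subsection{Measurability}

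\begin{lemma}\label{lem:borel}
The set $\calT$ belongs to the product of the Borel $\sigma$-algebras of $\Bes$ and $\R^{d'}$, and $\calO$ is Borel.
\end{lemma}

\begin{proof}
For fixed $x$, $W_jf(x,a)$ is a countable sum of products of a continuous function of $f$ and a continuous function of $a$. It is thus product-measurable in $(f,a)$. So is the condition $\sum_j\sup_{x\in\Q^d}|W_jf(x,a)|<\infty$, which says that $f_a$ exists. Where it holds, $f_a(x)$ is measurable, and so is $c_Q(f_a)$, a limit of Riemann sums. Flatness is obtained from the inequalities \eqref{eq:flat} by countable unions and intersections. This proves the first claim. The second follows because the Lebesgue measure of the sections of a product-measurable set is a measurable function.
\end{proof}

\subsection{The probe}

For $j\ge1$ define $G_j(x,a)=g_j(x)\chi_j(a)$, where
\[
 g_j=\sum_{\substack{Q\in\calD_j\\ Q\subset[-j,j]^d}}e_Q\psi_Q,\qquad
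 \chi_j(a)=\sum_{\substack{k'\in\Z^{d'}\\ |k'|\le j^22^j+R}}\ \prod_{i=1}^{d'}\Psi^0(2^ja_i-k'_i).
\]
By \eqref{eq:unity}, $\chi_j(a)=1$ when $|a|\le j^2$. Hence, for every $a$,
\begin{equation}\label{eq:restr}
 (G_j)_a=g_j\qquad\text{for all large }j .
\end{equation}
The supports in each sum have bounded overlap, so $\|G_j\|_\infty\le C2^{-j(s-d/p)}$. Moreover $G_j$ is a finite combination of the wavelets $\Psi_{j,k,l}$ with $l=(1,\dots,1,0,\dots,0)$, and \eqref{eq:norm} and \eqref{eq:weights} give
\begin{align*}
 \|G_j\|^p&\le C\,2^{j(sp-D)}\,(j^22^j)^{d'}\;2^{-p\sqrt j}\,2^{-j(sp-d)}\,(2j)^d(1+dj^2)\\
 &\le C\,j^{2D+2}\,2^{-p\sqrt j}.
\end{align*}
The $\ell^q$ quasi-norm of the tail $(\|G_j\|)_{j\ge J}$ therefore tends to $0$, also when $q=\infty$. By \eqref{eq:norm}, the series
\[
 G^t=\sum_{j\ge1}t_jG_j,\qquad t=(t_j)_{j\ge1}\in[0,1]^{\N^*},
\]
converges in $\Bes$ uniformly in $t$, so $t\mapsto G^t$ is continuous on the compact space $[0,1]^{\N^*}$. Let $\Prob$ be the probability under which the $t_j$ are independent and uniform. Our probe $\mu$ is the law of $G^t$. It is a Borel probability measure with compact support.

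\subsection{Shyness of $\calO$}

\begin{proposition}\label{prop:shy}
For every $f\in\Bes$ we have $\mu(\calO-f)=0$.
\end{proposition}

\begin{proof}
Fix $a$ such that $f_a$ exists. Since $\sum_j\|G_j\|_\infty<\infty$, the trace $u^t=(f+G^t)_a$ exists for every $t$. Let $N$ be so large that \eqref{eq:restr} holds for $j\ge N$, and fix $t_1,\dots,t_{N-1}$. Then $u^t=v+\sum_{j\ge N}t_jg_j$, where $v$ is a fixed continuous function and the series converges uniformly. By orthogonality,
\[
 c_Q(u^t)=c_Q(v)+t_je_Q\qquad(j\ge N,\ Q\in\calD_j,\ Q\subset[-N,N]^d).
\]
For a given chain $Q_N\supset\dots\supset Q_J$, condition \eqref{eq:flat} thus confines each $t_j$, $N\le j\le J$, to a fixed interval of length $2^{1-j/N}$. A chain is determined by its last cube, so there are $(2N2^J)^d$ chains. Integrating over $t_1,\dots,t_{N-1}$, we find
\[
 \Prob(u^t\text{ is $N$-flat})\le(2N2^J)^d\prod_{j=N}^J2^{1-j/N}=2^{-J^2/(2N)+O(J)}\xrightarrow[J\to\infty]{}0 .
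\]
This holds for all large $N$, so almost surely $u^t$ is not flat.

As $f_a$ exists for almost all $a$, Lemma \ref{lem:borel} and Fubini's theorem show that $\{(t,a):(f+G^t,a)\in\calT\}$ is $\Prob\otimes\calL$-null. Its section at $t$ is then $\calL$-null for almost all $t$. In other words, $f+G^t\notin\calO$ almost surely.
\end{proof}

This establishes Theorem \ref{th:key}, and with it Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:grass}: almost every direction}\label{sec:grass}

The graphs $V_L=\{(x,Lx):x\in\R^d\}$ of the $d'\times d$ matrices $L$ form a chart of full measure in $\Gr_d(D)$. In this chart, Haar measure and Lebesgue measure have the same null sets. For fixed $L$, projecting $(0,a)$ onto $V_L^\perp$ defines a linear isomorphism from $\R^{d'}$ to $V_L^\perp$. The parametrization $x\mapsto(x,a+Lx)$ of the plane $V_L+(0,a)$ preserves H\"older exponents, Hausdorff dimensions and null sets. It is therefore enough to study, for almost all $L$ and $a$, the trace
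\[
 f_{L,a}(x)=\sum_{j\ge0}W_jf(x,a+Lx),
\]
whose existence is understood as in \S\,\ref{sec:traces}.

Fix $f$ and $L$. Since $\iint F(y,a+Ly)\,dy\,da=\int F$, the measure $d\nu(y)=F(y,a+Ly)\,dy$ is finite for almost all $a$. Take $z=(y,a+Ly)$ and $z'=(y',a+Ly')$ in \eqref{eq:F}, and average over $y'\in B(y,2^{-j}/(1+\|L\|))$, where $\|L\|$ is the operator norm. With the chain rule, this gives \eqref{eq:nu} for $u_j(y)=W_jf(y,a+Ly)$, the constant now depending on $L$. The rest of the proof of Proposition \ref{prop:all} uses only \eqref{eq:nu}. So $f_{L,a}$ exists and satisfies \eqref{eq:A} for almost all $a$.

In Section \ref{sec:key}, replace the parameter $a$ by $(L,a)$, again with Lebesgue measure. Apart from the existence of almost all traces, that section uses two facts about the planes. Lemma \ref{lem:borel} needs $\Psi_{j,k,l}(x,a+Lx)$ to be continuous in the parameter, which is clear. Proposition \ref{prop:shy} needs \eqref{eq:restr}. Now $g_j$ is supported in $\{|x|\le j+R\}$, and on this set $|a+Lx|\le j^2$ once $j$ is large. Hence $G_j(x,a+Lx)=g_j(x)$ on $\R^d$ for all large $j$, as required.

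Consequently, for almost all $f$, the trace $f_{L,a}$ satisfies \eqref{eq:B} for almost all $(L,a)$. By Fubini's theorem it satisfies both \eqref{eq:B} and \eqref{eq:A} for almost all $L$ and almost all $a$, and \S\,\ref{sec:spectrum} applies. \qed

\appendix

\section{Comparison of the definitions of the trace}\label{sec:app}

Let $\Phi_{J,k}(z)=\prod_{i=1}^D\Psi^0(2^Jz_i-k_i)$. If $f\in\Bes$ is locally integrable, then for $J\geq 1$ the sum $\sum_{j<J}W_jf$ is the multiresolution projection $\sum_k2^{JD}(\int f\Phi_{J,k})\Phi_{J,k}$. By \eqref{eq:unity}, it tends to $f$ at every Lebesgue point. So \eqref{eq:trace} is the ordinary restriction when $f$ is continuous, and for locally integrable $f$ it is the continuous representative of $f(\cdot,a)$ for almost all $a$.

For a general $f\in\Bes$, let $\varphi$ be smooth on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\calF$ the Fourier transform and $|\xi|_2$ the Euclidean norm, put
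\[
 T_jf=\calF^{-1}\big(\varphi(2^{-j}|\xi|_2)\calF f\big),\qquad \Delta_0=T_0,\qquad\Delta_j=T_j-T_{j-1}.
\]
Fix $\sigma\in(d/p,s)$, so that $f\in B^\sigma_{p,p}(\R^D)$. The Fourier and wavelet descriptions of this space bound both $\|\Delta_jf\|_p$ and $\|W_jf\|_p$ by $C2^{-j\sigma}\|f\|_{B^\sigma_{p,p}}$. Thus $f\mapsto\sum_j\Delta_jf$ and $f\mapsto\sum_jW_jf$, with sums taken in $L^p$, are continuous maps from $B^\sigma_{p,p}$ to $L^p$. They coincide on the Schwartz class, which is dense \cite[\S\,2.3.3]{T83}, hence everywhere.

Since $\sum_j2^{j\sigma p}\|\Delta_jf\|_p^p<\infty$, Fubini's theorem gives $\|(\Delta_jf)_a\|_p=O(2^{-j\sigma})$ for almost all $a$. Nikolskii's inequality \cite[\S\,1.3.2]{T83} states that $\|v\|_\infty\le C2^{jd/p}\|v\|_p$ if $v\in L^p(\R^d)$ has Fourier support in $B(0,2^{j+1})$, and it applies to $v=(\Delta_jf)_a$. So for almost all $a$ the sequence $(T_jf)_a$ converges uniformly. Its limit is continuous and equals $f_a$ almost everywhere, hence everywhere.

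The introduction of \cite{AMS} defines the trace as the limit, when it exists, of the restrictions of the sharp truncations $\calF^{-1}(\mathbf 1_{|\xi|_2\le M}\calF f)$ as $M\to\infty$. Whenever these are defined,
\[
 T_jf=-\int_1^2\varphi'(\tau)\,\calF^{-1}\big(\mathbf 1_{|\xi|_2\le2^j\tau}\calF f\big)\,d\tau,\qquad -\int_1^2\varphi'=1 .
\]
For almost all $a$, that limit can therefore only be $f_a$.

\begin{thebibliography}{99}

\bibitem{AMS} J.-M. Aubry, D. Maman and S. Seuret, \emph{Local behavior of traces of Besov functions: prevalent results}, J. Funct. Anal. 264 (2013), 631--660. Numbering and comparisons refer to arXiv:1002.3123.

\bibitem{Ba} F. Bayart, \emph{Multifractal spectra of typical and prevalent measures}, arXiv:1207.1004.

\bibitem{BH} F. Bayart and Y. Heurteaux, \emph{Multifractal phenomena and packing dimension}, arXiv:1610.00981.

\bibitem{Br} J. Brasseur, \emph{On restrictions of Besov functions}, arXiv:1706.04462.

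\bibitem{C} J. P. R. Christensen, \emph{On sets of Haar measure zero in abelian Polish groups}, Israel J. Math. 13 (1972), 255--260.

\bibitem{CN} M. Clausel and S. Nicolay, \emph{A weak local irregularity property in $S^\nu$ spaces}, arXiv:1104.0770.

\bibitem{D} I. Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.

\bibitem{EJ} C. Esser and S. Jaffard, \emph{Divergence of wavelet series: a multifractal analysis}, arXiv:1701.02982.

\bibitem{FJ} A. Fraysse and S. Jaffard, \emph{How smooth is almost every function in a Sobolev space?}, Rev. Mat. Iberoam. 22 (2006), 663--682.

\bibitem{H} B. R. Hunt, \emph{The prevalence of continuous nowhere differentiable functions}, Proc. Amer. Math. Soc. 122 (1994), 711--717.

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.

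\bibitem{J95} S. Jaffard, \emph{Th\'eor\`emes de trace et ``dimensions n\'egatives''}, C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 409--413.

\bibitem{J97} S. Jaffard, \emph{Multifractal formalism for functions. Part I: results valid for all functions}, SIAM J. Math. Anal. 28 (1997), 944--970.

\bibitem{J00} S. Jaffard, \emph{On the Frisch--Parisi conjecture}, J. Math. Pures Appl. 79 (2000), 525--552.

\bibitem{RS1} Q. Rible and S. Seuret, \emph{Traces of functions in Besov spaces in Gibbs environment}, arXiv:2603.25172.

\bibitem{RS2} Q. Rible and S. Seuret, \emph{A non-vanishing property for tensor products of wavelets}, arXiv:2603.24165.

\bibitem{T83} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{T08} H. Triebel, \emph{Function Spaces and Wavelets on Domains}, European Mathematical Society, 2008.

\end{thebibliography}

\end{document}
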